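\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}

\title{The fiber of the occupation law of a finite Markov chain:\\
a short proof through the Green function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which generators give a finite Markov chain the same law of occupation times? Pemmasani showed
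that they are the generators related by lumped reversals, and that from the stationary start they
form one orbit of $(\mathbb Z/2)^k$. His proof rests on the classification of matrices with equal
principal minors. We give a short proof of both theorems that uses no part of that theory. The
occupation law determines a normalized Green function up to exchanges of opposite entries. One
differentiation and a balance of flux show that the exchanges can be undone by lumped reversals,
and that $(d-1)/2$ of them suffice on $d$ states.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that two continuous-time Markov chains on $[d]=\{1,\dots,d\}$ cannot be told apart by the
vector $O(T)$ of the times spent in the states up to time $T$. How are their generators related?
Pemmasani~\cite[Theorems~1 and~2]{pem} answered this question, first for the stationary start and
then for every start. We prove both of his theorems from first principles.

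\subsection{The stationary fiber}

Let $Q=(q_{ij})$ be an irreducible generator with stationary law $\pi$. To reverse a set $B$ of
states is to replace $q_{ij}$ by $\pi_jq_{ji}/\pi_i$ for all $i,j\in B$. Reversing $[d]$ gives the
time reversal $Q^*$. A set $B$ with $2\le|B|\le d-1$ is a memoryless block if, for each
$y\notin B$, neither $q_{iy}$ nor $q_{yi}/\pi_i$ depends on $i\in B$. A cut of $Q$ is a partition
of $[d]$ into two sets of at least 2 states for which both off-diagonal submatrices of $Q$ have
rank at most 1.

Say that $B$ and $C$ overlap if $B\cap C$, $B\setminus C$ and $C\setminus B$ are nonempty. A node
is $[d]$ or a memoryless block that overlaps no other one, so the nodes form a tree. For $i\ne j$
let $N(i,j)$ be the smallest node that contains $i$ and $j$. The nodes $N(i,j)$ with
$\pi_iq_{ij}\ne\pi_jq_{ji}$ are called active, and $k$ denotes their number.

\begin{introtheorem}[the stationary fiber]\label{thm:fiber}
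Start the irreducible generators $Q$ and $Q'$ on $[d]$ from their stationary laws.
\begin{enumerate}[(a)]
\item The laws of $O(T)$ agree at one $T>0$, or equivalently at all $T$, exactly when $Q'$ arises
from $Q$ or $Q^*$ by successive reversals, each of a memoryless block of the current generator.
\item These reversals commute. For a given $Q$ they produce exactly $2^k$ generators $Q'$, on which
$(\mathbb Z/2)^k$ acts simply transitively.
\item Only $Q$ and $Q^*$ arise if $d\le4$, if $Q$ has no cut, or if the rates avoid a certain finite
union of proper linear subspaces. For some $Q$ with $d=5$ other generators arise.
\end{enumerate}
\end{introtheorem}

\subsection{One time and every start}

For a general start $\mu$ the memoryless blocks give way to renewal blocks. Such a set is left at
the same rates from all its states, and the start and the jumps from outside all enter it with one
law. A lumped reversal collapses disjoint renewal blocks to points, reverses a suitable set in the
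smaller chain, and expands the points again. Definitions~\ref{def:block} and~\ref{def:lumped} make
this precise.

\begin{introtheorem}[one time and every start]\label{thm:every}
Let $Q$ and $Q'$ be generators on $[d]$ with starts $\mu$ and $\mu'$, let $Q$ be irreducible, and
fix $T>0$.
\begin{enumerate}[(i)]
\item If the two laws of $O(T)$ agree, then they agree at all times, $\mu'=\mu$, and the
corresponding principal minors of $-Q$ and $-Q'$ are equal.
\item If moreover $(Q,\mu)$ has no renewal block, then $Q'=Q$, or $\mu=\pi$ and $Q'=Q^*$. For each
$Q$, the starts with a renewal block are those in a finite union of proper linear subspaces, and
some starts with zeros lie outside this union.
\item The two laws of $O(T)$ agree if and only if $\mu'=\mu$ and $Q'$ arises from $Q$ by finitely
many successive lumped reversals. At most $(d-1)/2$ are needed.
\end{enumerate}
\end{introtheorem}

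The bound $(d-1)/2$ is not in~\cite{pem}. It comes out of the proof.

\subsection{The kernel}

The proof in~\cite{pem} borders $Q$ by $\ones$ and $\mu$ and applies the theorems of Hartfiel and
Loewy~\cite{hl}, of Loewy~\cite{loewy}, and of Chatterjee, Ghosh, Gurjar and Raj~\cite{cggr} on
matrices with equal principal minors. For a general start it also needs two lemmas from inside the
proof in~\cite{cggr}, a case analysis of the blocks with 2 states, and the lifting of reversals
through an induction on $d$.

We replace all of this by the study of one matrix of rational functions, the kernel
\[
 K_{ij}(x)=\frac{G_{ij}}{(G\ones)_i\,(\mu G)_j},\qquad G=(\diag x-Q)^{-1}.
\]
The occupation law determines the sum and the product of $K_{ij}$ and $K_{ji}$. So a second
generator with the same law either exchanges these two entries or keeps them. If they differ, we
color the pair $\{i,j\}$ red in the first case and blue in the second. The formula for the
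derivative of $K$ shows that a red component looks the same from every state outside it, and so
does each blue component inside it. A balance of flux shows that there are several of these blue
components. Lumping them and reversing is a lumped reversal, and it erases the red pairs between
them. We repeat until no red pair is left.

For the passage from one time to all times we perturb a single diagonal entry of $Q$. This leads to
rational functions of one variable, and it removes the need for the irreducibility of
$\det(\diag x-Q)$, which~\cite{pem} takes from Al Ahmadieh~\cite{ala}.

\subsection{Related work}

From~\cite{pem} we take the statements, the transform $\mu G\ones$, and several ideas, all of which
we prove again. The isolation of one exponential and the transcendence argument in
Section~\ref{sec:time} come from Theorem~4.2 there. The behavior of the transform under lumping and
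reversal is Lemma~4.6 and Theorem~4.9 there, and Section~\ref{sec:blocks} adds the behavior of the
kernel. The count in Section~\ref{sec:stationary} is a shortened form of Lemmas~4.15 and~4.16 and
Theorem~4.17 there.

The blue and red graphs are the equality and difference graphs of Boussa\"iri, Cha\"icha\^a, Chergui
and Lakhlifi~\cite{bccl}. The method goes back to Boussa\"iri, Ille, Lopez and
Thomass\'e~\cite{bilt}, who extended a theorem of Gallai~\cite{gallai}. It is applied to
skew-symmetric matrices in~\cite{bc} and to generalized tournament matrices in~\cite{bccl}. For
those classes the two papers prove analogues of our Lemmas~\ref{lem:triangle} and~\ref{lem:split},
the second by an induction that deletes one vertex. The new point here is that the kernel of an
arbitrary irreducible chain is open to this method.

The inverse of a matrix with indeterminates on its diagonal is the basic tool
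of~\cite{hl,loewy,ala}. Our normalization of it has the form of Na\"im's kernel in potential
theory~\cite{naim}, and~\cite{bc} rescales a matrix by one of its rows in the same way. Aravind
et al.~\cite{aravind} use the inverse of a random diagonal shift, together with lemmas
from~\cite{cggr}, to reduce the equality of principal minors to order 4.
Mantelos~\cite{mantelos} approaches Loewy's problem through cycles in graphs. We use none of these
results. We also do not reprove the general matrix theorems, since our argument uses positivity and
$Q\ones=0$. The further results of~\cite{pem}, on large deviations and on the starts that hide time
reversal, are not treated here.

Section~\ref{sec:time} proves Theorem~\ref{thm:every}(i). Section~\ref{sec:blocks} translates
between the chain and its kernel, Section~\ref{sec:every} completes Theorem~\ref{thm:every}, and
Section~\ref{sec:stationary} deduces Theorem~\ref{thm:fiber}.

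\section{Setting}\label{sec:setting}

\emph{The chain.} Throughout, $d\ge2$ and $(\xi_t)$ is the chain with generator $Q$ and start
$\mu$. Laws are row vectors, while $\ones$ and the unit vectors $e_i$ are columns. A subscript $A$
on a vector or matrix indexed by states denotes its restriction to $A$ or to $A\times A$. Primes
mark the objects formed from $(Q',\mu')$.

\emph{The Green function.} For $x\in(0,\infty)^d$ put
\[
 G=(\diag x-Q)^{-1}=\int_0^\infty e^{t(Q-\diag x)}\,dt,\qquad u=G\ones,\qquad v=\mu G,\qquad
 F=\mu G\ones,\qquad p_i=u_iv_i .
\]
These are nonnegative rational functions of $x$, and $G_{ij}>0$ exactly when $j$ can be reached
from $i$. When all $p_i$ are positive, as they are for irreducible $Q$, the \emph{kernel} is
$K_{ij}=G_{ij}/(u_iv_j)$. An equation between such functions with no argument shown is an identity
in $x$. Write $\partial_m=\partial/\partial x_m$. From $\partial_mG_{ij}=-G_{im}G_{mj}$ we get
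\begin{equation}\label{eq:first}
 \partial_mF=-p_m,\qquad \partial_m\log u_i=-K_{im}p_m,\qquad \partial_m\log v_j=-K_{mj}p_m,
\end{equation}
and hence, for all $i,j,m$,
\begin{equation}\label{eq:dK}
 \partial_mK_{ij}=p_m\bigl[K_{ij}(K_{im}+K_{mj})-K_{im}K_{mj}\bigr]
 =p_m\bigl[K_{ij}^2-(K_{im}-K_{ij})(K_{mj}-K_{ij})\bigr].
\end{equation}
At $x=\ones$ the matrix $P=G(\ones)=(I-Q)^{-1}$ is stochastic, so $u(\ones)=\ones$. With
$\nu=\mu P$ this gives
\begin{equation}\label{eq:P}
 \nu_j=p_j(\ones),\qquad P_{ij}=K_{ij}(\ones)\,\nu_j .
\end{equation}

\begin{definition}[block]\label{def:block}
A nonempty set $A$ is a \emph{block} of $(Q,\mu)$ with \emph{entry law} $\rho_A$, a law on $A$, if
\begin{enumerate}[(a)]
\item for each $y\notin A$ the rate $q_{iy}$ does not depend on $i\in A$, and
\item $\mu_A$ and the rows $(q_{yi})_{i\in A}$ for $y\notin A$ are multiples of $\rho_A$, possibly
zero.
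\end{enumerate}
Single states and $[d]$ are always blocks, and the other blocks are the \emph{renewal blocks}. If
$Q$ is irreducible, then $\rho_A$ is unique, and we call $A$ \emph{stationary} if
$\rho_A=\pi_A/\pi(A)$.
\end{definition}

So a stationary block with at least 2 states is either a memoryless block on which $\mu$ is a
multiple of $\pi$, or the set $[d]$ when $\mu=\pi$.

\emph{Modules.} A nonempty set $A$ is a module of a square matrix $M$ if, for each $y\notin A$,
neither $M_{iy}$ nor $M_{yi}$ depends on $i\in A$. For example, the blocks of $(Q,\pi)$ are the
modules of $M=(q_{ij}/\pi_j)$, and they are all stationary. We write $\tau_BQ$ for $Q$ with the set
$B$ reversed. The map $\tau_B$ transposes the submatrix $M_B$ of this $M$.

\emph{Lumping.} Partition $[d]$ into blocks, which we call atoms. By Definition~\ref{def:block}
there are numbers $\tilde q_{AC}$ and $\tilde\mu_C$ such that, for distinct atoms $A$ and $C$,
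\begin{equation}\label{eq:lump}
 q_{ij}=\tilde q_{AC}\,\rho_C(j),\qquad \mu_j=\tilde\mu_C\,\rho_C(j)\qquad(i\in A,\ j\in C).
\end{equation}
They define a generator $\tilde Q$ and a start $\tilde\mu$ on the set of atoms, namely those of the
atom that contains $\xi_t$. Tildes mark the objects formed from this pair. If $Q$ is irreducible,
then so is $\tilde Q$, and $\tilde\pi_A=\pi(A)$. With $\kappa_A=-\tilde q_{AA}$ we have
$Q_A\ones=-\kappa_A\ones$.

\begin{definition}[lumped reversal]\label{def:lumped}
Let $Q$ be irreducible. Partition $[d]$ into renewal blocks and single states, and let $\tilde B$
be a stationary block of $(\tilde Q,\tilde\mu)$ with at least 2 atoms. The \emph{lumped reversal}
along $\tilde B$ keeps the submatrices $Q_A$ of the atoms, and replaces $\tilde Q$ by
$\tau_{\tilde B}\tilde Q$ in the formula~\eqref{eq:lump} for the other entries.
\end{definition}

\section{One time determines every time}\label{sec:time}

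By the formula of Feynman and Kac, for $w\in\R^d$ and large $s$,
\begin{equation}\label{eq:FK}
 \E\,e^{-w\cdot O(T)}=\mu e^{T(Q-\diag w)}\ones,\qquad
 \int_0^\infty e^{-sT}\,\E\,e^{-w\cdot O(T)}\,dT=F(w+s\ones).
\end{equation}
By the uniqueness of Laplace transforms, $F$ determines the law of $O(T)$ at every $T$. So the next
proposition contains Theorem~\ref{thm:every}(i).

\begin{proposition}[one time]\label{prop:time}
Let $Q$ be irreducible, and let $O(T)$ have the same law under $(Q,\mu)$ and $(Q',\mu')$ for one
$T>0$. Then $p'_i=p_i$ and $G'_{ii}=G_{ii}$ for all $i$. Consequently $F'=F$, $\mu'=\mu$, $Q'$ is
irreducible, and $-Q'$ has the principal minors of $-Q$.
\end{proposition}

\begin{proof}
Fix $i$ and $w\in\R^d$, and put $L=Q-\diag w$, $E=e_ie_i^\top$ and $L_z=L+zE$.

\emph{Step 1, the large eigenvalue.} A simple eigenvalue and its spectral projection depend
analytically on the matrix~\cite[Chapter~II]{kato}. Apply this to $E+L/z$. For large $|z|$ the
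matrix $L_z$ has a simple eigenvalue $\theta(z)=z+L_{ii}+O(1/z)$, real for real $z$, with
projection $\Pi(z)=E+O(1/z)$, and $\theta-z$ and $\Pi$ are analytic at $\infty$. The matrix
$L_z(I-\Pi)=L(I-\Pi)+zE(E-\Pi)$ stays bounded. So, with $\chi=\mu\Pi\ones$,
\[
 \mu e^{TL_z}\ones=\chi e^{T\theta}+O(1).
\]
By~\eqref{eq:FK} the left side is the same for both chains. Hence
$\chi e^{T(\theta-z)}-\chi'e^{T(\theta'-z)}$ is $O(e^{-Tz})$ as $z\to+\infty$. It is analytic at
$\infty$, so it vanishes, and
\begin{equation}\label{eq:exp}
 \chi e^{T\theta}=\chi'e^{T\theta'}.
\end{equation}
Let $z$ be large and positive, and take $x=w+\theta\ones$, so that $G=(\theta I-L)^{-1}$. A right
eigenvector $r$ for $\theta$ satisfies $r=zr_iGe_i$, and likewise a left eigenvector is a multiple
of $e_i^\top G$. Therefore $\Pi=GEG/(G^2)_{ii}$, and
\begin{equation}\label{eq:res}
 G_{ii}=\frac1z,\qquad \chi=\frac{p_i}{(G^2)_{ii}}\qquad\text{at }x=w+\theta(z)\ones .
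\end{equation}
The same holds with primes. Since $Q$ is irreducible, $\chi>0$.

\emph{Step 2, a constant shift.} By~\eqref{eq:exp} and~\eqref{eq:res}, both $f=T(\theta-\theta')$
and $g=e^f=\chi'/\chi$ are algebraic functions of $z$. So they are meromorphic on one compact
Riemann surface, where $df=dg/g$. At a pole of $f$ the left side would have a pole of order at
least 2, while the right side has only simple poles. So $f$ has no pole and is constant. Letting
$z\to\infty$ gives $\theta'=\theta+c$ with $c=q'_{ii}-q_{ii}$, which does not depend on $w$.

Now~\eqref{eq:res} gives the first of the following identities for all large $s$:
\begin{equation}\label{eq:shift}
 G_{ii}(w+s\ones)=G'_{ii}(w+(s+c)\ones),\qquad p_i(w+s\ones)=e^{cT}p'_i(w+(s+c)\ones).
\end{equation}
Its derivative in $s$ matches the two denominators $(G^2)_{ii}$ in~\eqref{eq:res}, and
then~\eqref{eq:exp} gives the second.

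\emph{Step 3, the shift is zero.} Take $w=0$. For $s>0$,
\[
 p_i(s\ones)=\frac1s\int_0^\infty e^{-st}\,\mathbb P(\xi_t=i)\,dt .
\]
This rational function of $s$ is not zero. So it tends to $\infty$ as $s\downarrow0$, and its
largest real pole is $0$. The same holds for $p'_i(s\ones)$, which is not zero by~\eqref{eq:shift}.
Hence $c=0$, and~\eqref{eq:shift} for all $w$ gives $G'_{ii}=G_{ii}$ and $p'_i=p_i$.

\emph{Step 4, the consequences.} Since $\partial_iF=-p_i$ and $F(\ones)=1$, we have $F'=F$. Since
$s^2p_i(s\ones)\to\mu_i$ as $s\to\infty$, we have $\mu'=\mu$. Next,
$G'_{ij}G'_{ji}=-\partial_jG_{ii}=G_{ij}G_{ji}>0$, so $Q'$ is irreducible. Finally
$G_{ii}=\partial_i\log\det(\diag x-Q)$, so the two determinants are proportional, and the
coefficient of $x_1\cdots x_d$ shows that they are equal. Their coefficients are the principal
minors.
\end{proof}

\section{Blocks and the kernel}\label{sec:blocks}

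\subsection{What a lumped reversal does to the kernel}

For a block $A$, form $G^A$, $u^A$, $v^A$, $F^A$, $p^A$ and $K^A$ as in Section~\ref{sec:setting},
with $(Q_A,\rho_A)$ in place of $(Q,\mu)$. They are functions of $x_A$, and they
satisfy~\eqref{eq:first}.

\begin{lemma}[lumping]\label{lem:lump}
Partition $[d]$ into blocks, and put $\tilde x_A=1/F^A(x_A)-\kappa_A$ for each atom $A$. Then
$\tilde x_A$ is a weighted mean of the entries of $x_A$, and $F(x)=\tilde F(\tilde x)$. If $Q$ is
irreducible, then $\tilde\nu_A=\nu(A)$, and for $i\in A$ and $j\in C$
\begin{equation}\label{eq:Klump}
 K_{ij}(x)=\tilde K_{AC}(\tilde x)+\delta_{AC}\,\frac{(F^A)^2K^A_{ij}-F^A}{\tilde p_A(\tilde x)} .
\end{equation}
\end{lemma}

\begin{proof}
Apply $v^A$ to $(\diag x_A-Q_A)\ones=x_A+\kappa_A\ones$. This gives $1=v^Ax_A+\kappa_AF^A$, so
$\tilde x_A=v^Ax_A/v^A\ones$ is a weighted mean. Put $\zeta_A=\rho_Au_A$. By~\eqref{eq:lump}, the
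rows $A$ of $(\diag x-Q)u=\ones$ say that
\[
 u_A=\Bigl(1+\sum_{C\ne A}\tilde q_{AC}\,\zeta_C\Bigr)u^A .
\]
Applying $\rho_A$ shows that the bracket equals $\zeta_A/F^A$, that is,
$(\diag\tilde x-\tilde Q)\zeta=\ones$. So $\zeta=\tilde u(\tilde x)$, and
\[
 F(x)=\tilde\mu\zeta=\tilde F(\tilde x),\qquad u_i=\tilde u_A(\tilde x)\,u^A_i/F^A\quad(i\in A).
\]
Let $Q$ be irreducible, and differentiate both equations in $x_j$ with $j\in C$,
using~\eqref{eq:first}. The first gives
$p_j=\tilde p_C\,\partial_j\tilde x_C=\tilde p_C\,p^C_j/(F^C)^2$. In particular $p^C_j>0$, so
$K^C$ is defined. The logarithm of the second gives
\[
 K_{ij}p_j=\tilde K_{AC}\,p_j+\delta_{AC}\bigl(K^A_{ij}-1/F^A\bigr)p^A_j ,
\]
and dividing by $p_j$ gives~\eqref{eq:Klump}. Finally, if $x$ is constant on each atom, then
$\tilde x$ lists these constants. Differentiating $F(x)=\tilde F(\tilde x)$ in one of them at
$x=\ones$ gives $\tilde\nu_A=\nu(A)$.
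\end{proof}

\begin{lemma}[reversal]\label{lem:reverse}
Let $Q$ be irreducible, and keep the start $\mu$ fixed.
\begin{enumerate}[(a)]
\item Let $B$ be a stationary block. Then $\tau_BQ$ is an irreducible generator with the same $\pi$
and $F$, and its kernel is $K$ with the submatrix $K_B$ transposed. If $|B|=2$, then $\tau_BQ=Q$.
\item A lumped reversal along $\tilde B$ is an irreducible generator with the same $F$. Its kernel
is $K$ with $K_{ij}$ and $K_{ji}$ exchanged whenever $i$ and $j$ lie in different atoms of
$\tilde B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The jumps into $B$ land in proportion to $\pi_B$, so the columns $B$ of $\pi Q=0$ show that
$\pi_BQ_B$ is a multiple of $\pi_B$. Multiplying by $\ones$ identifies the factor, and we have
\begin{equation}\label{eq:inside}
 Q_B\ones=-\kappa_B\ones,\qquad \pi_BQ_B=-\kappa_B\pi_B .
\end{equation}
So $Q_B+\kappa_BI$ is a generator with stationary law $\rho=\rho_B$, and $\tau_B$ replaces it by its
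time reversal. On 2 states this changes nothing. In general it preserves~\eqref{eq:inside}, so
$\tau_BQ$ is a generator with stationary law $\pi$. The reversal turns $G^B_{ij}$, $u^B_i$ and
$v^B_j$ into
\[
 \rho_jG^B_{ji}/\rho_i,\qquad v^B_i/\rho_i,\qquad \rho_ju^B_j ,
\]
so it keeps $F^B$ and transposes $K^B$. Apply Lemma~\ref{lem:lump} to the partition into $B$ and
single states, for which $\tilde Q$, $\tilde\mu$ and $\tilde x$ do not change. Then $F$ does not
change, so $\tau_BQ$ is irreducible by~\eqref{eq:FK} and Proposition~\ref{prop:time},
and~\eqref{eq:Klump} gives its kernel.

(b) By (a), $\tau_{\tilde B}\tilde Q$ is a generator, and it has the diagonal of $\tilde Q$. So the
lumped reversal is a generator for which the atoms are blocks with the same $Q_A$ and $\rho_A$, and
it lumps to $\tau_{\tilde B}\tilde Q$. By (a) again, $\tilde F$ does not change, hence neither does
$\tilde p$, and $\tilde K$ is transposed on $\tilde B$. We conclude from Lemma~\ref{lem:lump} as
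in (a).
\end{proof}

\subsection{Modules of the kernel are blocks}

\begin{lemma}[modules]\label{lem:module}
Let $Q$ be irreducible and let $A$ be a module of $K(\ones)$. Then $A$ is a block of $(Q,\mu)$. It
is stationary if moreover
\begin{equation}\label{eq:balanced}
 \sum_{j\in A}\nu_j\bigl(K_{ij}(\ones)-K_{ji}(\ones)\bigr)=0\qquad\text{for all }i\in A .
\end{equation}
\end{lemma}

\begin{proof}
Let $y$ range over the states outside $A$. The space $U$ of the columns that are constant on $A$ is
spanned by $\ones$ and the $e_y$. We have $P\ones=\ones$, and $Pe_y\in U$ by~\eqref{eq:P}. So $U$
is invariant under $P$, and hence under $P^{-1}=I-Q$. Thus $Qe_y\in U$, which is
Definition~\ref{def:block}(a).

Let $W$ be the space of the rows whose restriction to $A$ is a multiple of $\nu_A$. It has
dimension $d-|A|+1$, and by~\eqref{eq:P} it contains $e_y^\top P$, as well as $e_y^\top$ and
$\nu=\mu P$. So $WP^{-1}$ has the same dimension and contains $e_y^\top$, $e_y^\top(I-Q)$ and
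$\mu$. Since it contains all the $e_y^\top$, its restrictions to $A$ form a line. This line
contains $\mu_A$ and the rows $(q_{yi})_{i\in A}$, which are nonnegative and not all zero. This is
Definition~\ref{def:block}(b).

Now assume~\eqref{eq:balanced}. It says that $\sum_{j\in A}\nu_jP_{ji}=\nu_i\sum_{j\in A}P_{ij}$
for $i\in A$, and the last sum does not depend on $i$, because $PU\subseteq U$. So $P$ maps
$\nu_A$, extended by zeros, into $W$. This row and the $e_y^\top$ span $W$, so $WP=W=WP^{-1}$.
Hence $\rho_A$ is a multiple of $\nu_A$. So is $\pi_A$, because $P$ is a positive stochastic matrix
with $\pi P=\pi$, and therefore $\pi=\lim_n\nu P^n\in W$.
\end{proof}

\section{The fiber from every start}\label{sec:every}

\subsection{Red and blue pairs}

Let $Q$ be irreducible, and let $(Q',\mu)$ give $O(T)$ the same law as $(Q,\mu)$.
By~\eqref{eq:first} and $\partial_jG_{ii}=-G_{ij}G_{ji}$,
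\[
 K_{ii}=\frac{G_{ii}}{p_i},\qquad K_{ij}+K_{ji}=-\frac{\partial_jp_i}{p_ip_j},\qquad
 K_{ij}K_{ji}=-\frac{\partial_jG_{ii}}{p_ip_j}.
\]
By Proposition~\ref{prop:time} the right sides are the same for $Q'$. Since the rational functions
form a field, it follows that
\begin{equation}\label{eq:swap}
 (K'_{ij},K'_{ji})=(K_{ij},K_{ji})\qquad\text{or}\qquad(K'_{ij},K'_{ji})=(K_{ji},K_{ij}).
\end{equation}
Call the pair $\{i,j\}$ \emph{red} if $K'_{ij}\ne K_{ij}$, and \emph{blue} if $K'_{ij}\ne K_{ji}$,
as rational functions. A pair has exactly one color if $K_{ij}\ne K_{ji}$, and none otherwise. The
\emph{label} of $(i,j)$ is $\ell(i,j)=(K_{ij},K_{ji})$.

We have $\nu'=\nu$, and $P$ and $P'$ are stochastic, so~\eqref{eq:P} gives
$\sum_j(K_{ij}-K'_{ij})(\ones)\,\nu_j=0$. Multiply by $\nu_i$ and sum over $i$ in any set $A$.
Since $K-K'$ is antisymmetric, the pairs inside $A$ cancel, and we get the balance of flux
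\begin{equation}\label{eq:flux}
 \sum_{i\in A,\ j\notin A}\nu_i\nu_j\,(K_{ij}-K'_{ij})(\ones)=0 .
\end{equation}
Only red pairs contribute to this sum.

\begin{lemma}[triangles]\label{lem:triangle}
Let $\{j,m\}$ have a color, and let $i$ be a third state that is joined to neither $j$ nor $m$ in
that color. Then $\ell(i,j)=\ell(i,m)$. Consequently, for every set $S$, each component of the red
or of the blue graph induced on $S$ is a module of $K_S$.
\end{lemma}

\begin{proof}
Let the color be red. Both $K$ and $K'$ satisfy~\eqref{eq:dK} with the same $p_m$, and they agree on
the pairs $\{i,j\}$ and $\{i,m\}$. Comparing the two formulas for $\partial_mK_{ij}$, and those for
$\partial_mK_{ji}$, gives
\[
 (K_{im}-K_{ij})(K_{mj}-K'_{mj})=0,\qquad (K_{mi}-K_{ji})(K_{jm}-K'_{jm})=0 .
\]
The second factors are not zero, so $\ell(i,j)=\ell(i,m)$. For blue, replace $K'$ by its transpose,
which also satisfies~\eqref{eq:dK}. This exchanges the colors. The last claim follows by moving
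along paths inside the component.
\end{proof}

\begin{lemma}[a red component splits]\label{lem:split}
Let $B$ be a component of the red graph with $|B|\ge2$. Then the blue graph induced on $B$ is
disconnected.
\end{lemma}

\begin{proof}
The blue graph is disconnected on the two states of a red pair. Let $S$ be a maximal subset of $B$
on which it is disconnected, and suppose that $S\ne B$.

\emph{Step 1, one label.} Let $A$ and $C$ be distinct blue components of $S$. By
Lemma~\ref{lem:triangle} the label has a constant value $\ell(A,C)$ on $A\times C$. We claim that
\begin{equation}\label{eq:label}
 \ell(i,y)=\ell(A,C)\qquad\text{if $i\in A$, $y\in B\setminus S$ and $\{i,y\}$ is not blue.}
\end{equation}
Indeed, by maximality $y$ has a blue neighbor $j\in C$. The state $i$ is joined in blue to neither
$y$ nor $j$, so $\ell(i,y)=\ell(i,j)$.

Some red pair joins $S$ to $B\setminus S$. From now on let $A$ be the blue component of $S$ in which
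it starts, and let $(\alpha,\beta)$ be its label, so that $\alpha\ne\beta$. By~\eqref{eq:label},
$\ell(A,C)=(\alpha,\beta)$ for every other component $C$. By~\eqref{eq:label} again, every pair from
$A$ to $B\setminus A$ that is not blue has this label. This includes all the red pairs that leave
$A$. So~\eqref{eq:flux} gives $\alpha(\ones)=\beta(\ones)$.

\emph{Step 2, from one point to all points.} Fix $i\in A$ and $j$ in another component $C$. Then
$\ell(i,j)=(\alpha,\beta)$, and $\{i,j\}$ is red, since it has a color and is not blue. Every state
$m$ satisfies one of
\[
 \text{(1) }\ \ell(i,m)=\ell(i,j),\qquad\text{(2) }\ \ell(m,j)=\ell(i,j),\qquad
 \text{(3) }\ \ell(i,m)=\ell(j,m).
\]
Indeed (1) holds on $S\setminus A$ and (2) on $A$, and (3) holds outside the module $B$. Let
$m\in B\setminus S$. If $\{i,m\}$ is not blue, then~\eqref{eq:label} gives (1). If $\{j,m\}$ is not
blue, then~\eqref{eq:label} with $A$ and $C$ exchanged gives (2). If both are blue, then
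Lemma~\ref{lem:triangle} for the red pair $\{i,j\}$ gives (3).

Subtracting~\eqref{eq:dK} for $K_{ji}$ from~\eqref{eq:dK} for $K_{ij}$ now gives
\[
 \partial_m(\alpha-\beta)=h_m\,(\alpha-\beta),
\]
with $h_m=p_m(\alpha+\beta)$ in the cases (1) and (2), and $h_m=p_m(K_{im}+K_{mi})$ in the case
(3). The $h_m$ are continuous on $(0,\infty)^d$. So along each segment that starts at $\ones$, the
function $\alpha-\beta$ solves a homogeneous linear differential equation with initial value $0$.
Hence $\alpha=\beta$, a contradiction.
\end{proof}

\subsection{Erasing the red pairs}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
Part (i) is Proposition~\ref{prop:time}.

(iii) The \emph{if} part is Lemma~\ref{lem:reverse}(b) with~\eqref{eq:FK}. Conversely let the laws
agree, so that $\mu'=\mu$. If no pair is red, then $K'=K$, so $P'=P$ by~\eqref{eq:P}, and $Q'=Q$.

Otherwise let $B$ be a red component with $|B|\ge2$, and let $\tilde B$ be the set of the components
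of the blue graph induced on $B$. By Lemma~\ref{lem:split} there are at least 2 of them. By
Lemma~\ref{lem:triangle}, $B$ is a module of $K$ and each $A\in\tilde B$ is a module of $K_B$, hence
of $K$. So each $A\in\tilde B$ is a block by Lemma~\ref{lem:module}. Take these blocks and the
single states outside $B$ as atoms.

At $x=\ones$ we have $\tilde x=\ones$, so Lemma~\ref{lem:lump} gives
$\tilde K_{AC}(\ones)=K_{ij}(\ones)$ for $i\in A$ and $j\in C\ne A$. Thus $\tilde B$ is a module of
$\tilde K(\ones)$. A pair between two atoms of $\tilde B$ is not blue, so $K'_{ij}=K_{ji}$ on it,
and no red pair leaves $B$. Hence~\eqref{eq:flux} for an atom $A\in\tilde B$ reads
\[
 \tilde\nu_A\sum_{C\in\tilde B}\tilde\nu_C\bigl(\tilde K_{AC}(\ones)-\tilde K_{CA}(\ones)\bigr)=0 .
\]
By Lemma~\ref{lem:module} for the lumped pair, $\tilde B$ is a stationary block of
$(\tilde Q,\tilde\mu)$.

Let $R$ be the lumped reversal along $\tilde B$. By Lemma~\ref{lem:reverse}(b) it is irreducible and
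has the same occupation law. Its kernel equals $K'$ on the pairs between atoms of $\tilde B$, and
$K$ elsewhere. So passing from $Q$ to $R$ erases the red pairs between these atoms and creates no
red pair. There was such a pair, since $B$ is connected in red. So $R\ne Q$, and $|\tilde B|\ge3$ by
Lemma~\ref{lem:reverse}(a). The number of red components, with single states counted, has therefore
grown by at least 2. We repeat with $R$ in place of $Q$. After at most $(d-1)/2$ steps no red pair
is left, and we have reached $Q'$.

(ii) Without renewal blocks the only lumped reversal is $Q\mapsto Q^*$, and it requires $\mu=\pi$.
Then $(Q^*,\pi)$ has no renewal block either, since transposition keeps the modules of
$(q_{ij}/\pi_j)$. So the first claim follows from (iii).

Let $A$ be a renewal block for some start. Some jump enters $A$, so $Q$ determines $\rho_A$, and $A$
is a renewal block for $\mu$ exactly when $\mu_A\in\R\rho_A$. Since $|A|\ge2$, this condition
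defines a proper subspace. Suppose that these finitely many subspaces cover the starts with
$\mu_y=0$. Then one of them contains all these starts, which forces $A=\{y,z\}$ with $\rho_A$
concentrated at $z$. So $y$ is entered only from $z$, and $z$ is entered from some $m\notin A$. If
the starts with $\mu_z=0$ were covered too, the corresponding block would be $\{z,m\}$, and then
$q_{my}=q_{zy}>0$, which is false. So some start with a zero has no renewal block.
\end{proof}

\section{The stationary start}\label{sec:stationary}

Let $\mu=\pi$ and $M=(q_{ij}/\pi_j)$. The blocks are now the modules of $M$, that is, the single
states, the memoryless blocks and $[d]$. With $\pi$ fixed, each map $\tau_B$ exchanges certain pairs
of opposite entries of $M$, so these maps are commuting involutions.

\begin{lemma}[overlaps]\label{lem:overlap}
Let $B$ be a block of $(Q,\pi)$.
\begin{enumerate}[(a)]
\item If $B$ overlaps a block $C$, then $B\cap C$ and $B\setminus C$ are blocks, and
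$\tau_BQ=\tau_{B\cap C}\,\tau_{B\setminus C}\,Q$.
\item $(\tau_BQ,\pi)$ has the same blocks as $(Q,\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $y\in C\setminus B$. For $i\in B\setminus C$ and $j\in B\cap C$ we have $M_{ij}=M_{iy}$ and
$M_{ji}=M_{yi}$, since $C$ is a module. These two values do not depend on $i$, since $B$ is a
module. By~\eqref{eq:inside} the flux $\sum\pi_i\pi_jM_{ij}$ from $B\setminus C$ to $B\cap C$ equals
the flux back, so the two values are equal. Thus $M$ has a single value on all the entries between
the two parts of $B$, and both claims follow.

(b) Let $C$ be a block. If $C\subseteq B$, then for each $y\in B\setminus C$ the map $\tau_B$
exchanges the two constants $M_{iy}$ and $M_{yi}$, $i\in C$. Otherwise it changes no entry between
$C$ and its complement, by the proof of (a) if the sets overlap and trivially if they do not. So $C$
stays a block. The converse follows because $\tau_B$ is an involution.
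\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fiber}]
Let $\Gamma$ be the abelian group generated by the $\tau_B$, where $B$ runs over the blocks of
$(Q,\pi)$. Two elements of $\Gamma$ that agree at $Q$ agree on the whole orbit $\Gamma Q$.

(a) By Lemmas~\ref{lem:reverse}(a) and~\ref{lem:overlap}(b), the members of $\Gamma Q$ are
irreducible generators with the same $\pi$, the same blocks and the same occupation laws. So
$\Gamma Q$ is the set of generators described in (a), and the condition is sufficient. Conversely,
if the laws agree at one time, then by Theorem~\ref{thm:every} the starts agree and $Q'$ arises from
$Q$ by lumped reversals. For the start $\pi$ every atom has $\rho_C=\pi_C/\pi(C)$,
so~\eqref{eq:lump} says that $M_{ij}=\tilde q_{AC}/\tilde\pi_C$ for $i\in A$ and $j\in C\ne A$.
Hence the union $B$ of the atoms of $\tilde B$ is a block, and the lumped reversal exchanges
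$M_{ij}$ and $M_{ji}$ exactly for $i,j$ in different atoms of $\tilde B$. So it is
$\tau_B\prod_{A\in\tilde B}\tau_A\in\Gamma$, and $Q'\in\Gamma Q$.

(b) By Lemma~\ref{lem:overlap}(a) and induction on $|B|$, every $\tau_B$ acts on $\Gamma Q$ as a
product of reversals of nodes. For a node $N$ let $\sigma_N$ be the product of $\tau_N$ and the
reversals of the children of $N$ in the tree. It exchanges $M_{ij}$ and $M_{ji}$ exactly when
$N(i,j)=N$. Conversely $\tau_N$ is the product of the $\sigma_{N'}$ over the nodes $N'\subseteq N$.
So $\Gamma Q$ is the orbit of $Q$ under the $\sigma_N$. They act on disjoint sets of entries, and
$\sigma_NQ\ne Q$ exactly when $N$ is active. Hence the $\sigma_N$ of the $k$ active nodes generate a
group $(\mathbb Z/2)^k$ that acts simply transitively on $\Gamma Q$.

(c) If a block $B$ has 2 states, then $\tau_BQ=Q$. If its complement is one state $y$, then the
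balance of flux at $y$ gives $M_{iy}=M_{yi}$ for $i\in B$, so $\tau_BQ=Q^*$. Thus
$\Gamma Q=\{Q,Q^*\}$ unless some block has $3\le|B|\le d-2$. Such a block requires $d\ge5$, it is one
side of a cut, and it forces a linear relation $q_{iy}=q_{jy}$ with $i,j,y$ distinct.

For $d=5$ let $B=\{1,2,3\}$, and let the nonzero rates be $q_{12}=q_{23}=q_{31}=1$, $q_{45}=3$, and
$q_{i4}=q_{5i}=1$ for $i\in B$. Then $\pi$ is uniform and $B$ is a memoryless block. The generator
$\tau_BQ$ has the jump $2\to1$, which $Q$ lacks, and the jump $4\to5$, which $Q^*$ lacks.
\end{proof}

\end{document}
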